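\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\Mone}{\mathcal M_1(\R)}
\newcommand{\emp}{\widehat\mu}
\newcommand{\one}{\mathbf 1}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\pr}{\mathsf p}
\newcommand{\Rate}{\mathcal R}
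\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Large deviations of the periodic Toda chain\\ for an arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large deviations of the spectral measure of the Lax matrix of the periodic Toda chain in a generalised Gibbs ensemble whose potential $V$ is only assumed to be measurable and bounded from below. At fixed stretch and free momentum, a large deviation principle holds as soon as the Gibbs measure exists. The rate function obtained by Grava, Guionnet, Kozlowski and Little for differentiable potentials of algebraic growth is the correct one exactly when $\e^{-V}$ has moments of all orders. For heavier tails it changes, and we compute it. At fixed momentum we find the necessary and sufficient condition on $V$ for the un-normalised principle, together with its rate function. We also make the rate function explicit for the ensemble in which the stretch fluctuates. The proofs rest on pointwise bounds for the joint density of the eigenvalues.
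\end{abstract}

\tableofcontents

\section{Introduction}

The chain of oscillators with exponential nearest-neighbour forces, proposed by Toda in 1967 \cite{Toda}, is integrable: Flaschka \cite{Fl} and Manakov \cite{Ma} showed that its flow preserves the spectrum of a Jacobi matrix $\mathsf L$. Every function $\tr V(\mathsf L)$ is therefore conserved, and the natural equilibrium states are the \emph{generalised Gibbs ensembles}, with weight $\e^{-\tr V(\mathsf L)}$. They are the local states of generalised hydrodynamics. We refer to \cite{Sp2} for this theory, to \cite{AN1,AN2} for recent rigorous results on the dynamics, and to \cite{Br} for a physical description in terms of solitons and radiation. Since the potential $V$ labels the state, one would like to know the thermodynamics for every $V$.

Spohn \cite{Sp1} identified the limiting spectral measure for polynomial potentials. Guionnet and Memin \cite{GM} proved a large deviation principle (LDP) for continuous potentials with $V(x)\sim ax^{2k}$ at infinity, without an explicit rate function. A formula for it was predicted by Doyon \cite{Do} and Spohn \cite{Sp2}, and was proved, at fixed stretch, by Grava, Guionnet, Kozlowski and Little \cite[Theorem 1.7]{GGKL}. To our knowledge this is the strongest result available. It assumes that $V$ is differentiable and that
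\begin{equation}\label{old}
\sup_{|u|\le1}|V'(x+u)|\le C_1V(x)+C_2,\qquad V(x)\asymp|x|^{\vartheta}\quad(|x|\to\infty),
\end{equation}
with $\vartheta>0$, and with $\vartheta>1$ when the momentum is fixed.

In this article we remove these assumptions. Regularity turns out to play no role. Growth does: for slowly growing potentials, a vanishing fraction of the eigenvalues can escape to infinity and absorb part of the stretch or of the momentum. We find the exact thresholds at which this happens and the rate functions beyond them. The main tool is an upper bound on the eigenvalue density which holds at every configuration, including those with clustered or very large eigenvalues.

\subsection{Background}

Let $N\ge3$. The periodic chain is described by momenta $b_j$ and spacings $r_j$, $j\in\mathbb Z/N\mathbb Z$. Its Lax matrix $\mathsf L$ is the symmetric matrix whose non-zero entries are $\mathsf L_{jj}=b_j$ and $\mathsf L_{j,j+1}=\mathsf L_{j+1,j}=a_j=\e^{-r_j/2}$. The stretch $\ell=N^{-1}\sum r_j$ is conserved. For $\bl=(\la_1<\dots<\la_N)$ put
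\[
\eps=\e^{-N\ell/2},\qquad P(x)=\prod_{i=1}^N(x-\la_i),\qquad Q=P+4\eps .
\]
Let $\mathcal A_N(\ell)$ be the set of $\bl$ for which $Q$ has $N$ distinct real roots. On this set define the gaps $G_k=\{x\in(\la_k,\la_{k+1}):P(x)Q(x)>0\}$ and
\begin{equation}\label{D}
D_\ell(\bl)=\Delta(\bl)\int_{G_1\times\dots\times G_{N-1}}\frac{\Delta(\by)\,\dd\by}{\prod_{k=1}^{N-1}\sqrt{P(y_k)Q(y_k)}},
\end{equation}
where $\Delta$ is the Vandermonde determinant. Set $D_\ell=0$ outside $\mathcal A_N(\ell)$.

We use one classical fact \cite{FM,vM}; see also \cite[Sections 1.1 and 1.2]{GGKL}. When $\ell$ and $\sum b_j$ are fixed, the Dirichlet eigenvalues $y_k\in\overline{G_k}$ and the Floquet exponents $\varkappa_k\in\R$, which satisfy $|P(y_k)+2\eps|=2\eps\cosh\varkappa_k$, are Darboux coordinates. Trading the $\varkappa_k$ for the coefficients of $P$, and these for its roots, shows that
\begin{equation}\label{push}
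\text{the image of }\delta\Big(\sum r_j-N\ell\Big)\dd\boldsymbol r\,\dd\boldsymbol b\text{ under the spectrum of $\mathsf L$ is }2^{N-1}D_\ell(\bl)\,\dd\bl .
\end{equation}
The same holds with a factor $\delta(\sum b_j-B)=\delta(\sum\la_j-B)$ on both sides. The power of $2$ counts the signs of the $\varkappa_k$. For $\bx\in\R^N$ with increasing rearrangement $\bl$, we write
\[
w_{N,\ell}(\bx)=\frac{2^{N-1}}{N!}D_\ell(\bl).
\]

\subsection{Generalised Gibbs ensemble}

Throughout the paper, our only standing assumption is that
\[
V:\R\to\R\ \text{ is a Borel function, bounded from below.}
\]
Put $f=\e^{-V}$ and $\dd m=f\,\dd x$. The measure $m$ may be infinite. The space $\Mone$ of probability measures carries the bounded Lipschitz distance, with open balls $B(\mu,\delta)$, and $\mean\mu$ denotes the mean of $\mu$. We write
\[
t(x)=\ln(1+|x|),\qquad \emp=\emp_{\bx}=\frac1N\sum_{i=1}^N\delta_{x_i},\qquad \tau=\tau(\bx)=\int t\,\dd\emp_{\bx}.
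\]

\begin{defin}
Let $\ell,v\in\R$. In the \emph{unconstrained model} put $\mathsf m_N=m^{\otimes N}$. In the \emph{constrained model} put $\mathsf m_N=\delta(\sum x_i-Nv)\,m^{\otimes N}$, which means that $x_N=Nv-\sum_{i<N}x_i$ and that one integrates against $\prod_{i\le N}f(x_i)\,\dd x_1\cdots\dd x_{N-1}$. In either model the un-normalised law of the spectral measure is
\[
\Lambda_{N,\ell}[E]=\int\one_E(\emp_{\bx})\,w_{N,\ell}(\bx)\,\dd\mathsf m_N(\bx),\qquad E\subset\Mone\text{ Borel}.
\]
We set $Z_{N,\ell}=\Lambda_{N,\ell}[\Mone]$ and, when $0<Z_{N,\ell}<\infty$, $\Pi_{N,\ell}=\Lambda_{N,\ell}/Z_{N,\ell}$.
\end{defin}

\subsection{Statement of the result}

For $\mu$ with $\int t\,\dd\mu<\infty$, let
\[
U_\mu(x)=\int\ln|x-y|\,\dd\mu(y),\qquad \Phi_\ell(\mu)=\int\ln\max\{0,\ell+2U_\mu\}\,\dd\mu\in[-\infty,\infty),
\]
and let $H(\mu|m)=\int\ln\frac{\dd\mu}{\dd m}\,\dd\mu$, with $H(\mu|m)=+\infty$ if $\mu\not\ll m$. As $\e^{-2t}m$ is a finite measure, $H(\mu|m)$ is well defined in $(-\infty,\infty]$. The free energy of \cite{Do,Sp2,GGKL} is
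\begin{equation}\label{I}
I_\ell(\mu)=H(\mu|m)-\Phi_\ell(\mu)-1,
\end{equation}
with $I_\ell(\mu)=+\infty$ if $\int t\,\dd\mu=\infty$. The potential also enters through three exponents in $[0,\infty]$:
\[
\alpha=\sup\Big\{p>0:\int|x|^p\,\dd m<\infty\Big\},\qquad
\beta_\pm=\sup\Big\{\theta>0:\int_{\pm x>0}\e^{\theta|x|}\,\dd m<\infty\Big\},
\]
where $\sup\emptyset=0$. With the convention $\infty\cdot0=0$, define
\begin{align*}
J_\ell(\mu)&=\inf_{s\ge0}\big\{I_{\ell+2s}(\mu)+\alpha s\big\},\\
K_{\ell,v}(\mu)&=I_\ell(\mu)+\beta_+\,(v-\mean\mu)_++\beta_-\,(\mean\mu-v)_+ ,
\end{align*}
with $K_{\ell,v}(\mu)=+\infty$ if $\mu$ has no first moment. Finally, let
\[
\Rate_\ell=\begin{cases}K_{\ell,v}&\text{in the constrained model, if }\beta_++\beta_->0,\\ J_\ell&\text{in all other cases.}\end{cases}
\]
We call the unconstrained model \emph{confining} if $\alpha>0$, and the constrained model \emph{confining} if $\alpha+\beta_++\beta_->0$.

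\begin{theorem}[The un-normalised measures]\label{main}
Let $\ell,v\in\R$ and consider either model.
\begin{enumerate}
\item[(i)] If the model is confining, then $\Rate_\ell$ is bounded from below, is not identically $+\infty$, and has compact level sets. For all open $O$ and closed $F$ in $\Mone$,
\[
\liminf_{N\to\infty}\frac1N\ln\Lambda_{N,\ell}[O]\ge-\inf_O\Rate_\ell,\qquad
\limsup_{N\to\infty}\frac1N\ln\Lambda_{N,\ell}[F]\le-\inf_F\Rate_\ell .
\]
In particular, $\Pi_{N,\ell}$ satisfies the LDP at speed $N$ with rate function $\Rate_\ell-\min\Rate_\ell$.
\item[(ii)] If the model is not confining, then $N^{-1}\ln\Lambda_{N,\ell}[O]\to+\infty$ for every non-empty open set $O$.
\item[(iii)] Let $I^*_\ell$ be $I_\ell$, redefined in the constrained model to be $+\infty$ unless $\mean\mu=v$. In the confining case, $\Rate_\ell$ is the lower semicontinuous envelope of $I_\ell^*$. It equals $I^*_\ell$ if and only if $\alpha=\infty$ in the unconstrained model, and if and only if $\beta_+=\beta_-=\infty$ in the constrained model.
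\end{enumerate}
\end{theorem}

\begin{rem}
Theorem~\ref{main} contains \cite[Theorem 1.7]{GGKL}. Indeed, \eqref{old} gives $\alpha=\infty$, and $\beta_\pm=\infty$ if $\vartheta>1$. The measures used there are $(N-1)!\,|2\ln2\eps|^{1-N}\Lambda_{N,\ell}$, so their rate function is $I_\ell+1+\ln\ell$. The constrained principle restricts to the measures of mean $v$ by \cite[Lemma 4.1.5]{DZ}. That paper takes $\ell>0$ and $v=0$, but these two restrictions can already be removed by dilating and translating the spectrum. The gain here lies in the potential.
\end{rem}

\begin{rem}
For $V=|x|$ the constrained rate function is $I_\ell(\mu)+|v-\mean\mu|$. For $V=|x|^\vartheta$ with $0<\vartheta<1$ it is $I_\ell$, so the constraint is invisible. For $V=(1+a)\ln(1+|x|)$ with $a>0$, both models have the rate function $J_\ell$ with $\alpha=a$. It is finite at measures that violate the condition $\ell+2U_\mu\ge0$, which is necessary for $I_\ell(\mu)<\infty$.
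\end{rem}

The Gibbs measure may exist even when $\alpha=0$. The next theorem shows that, at free momentum, its existence is all that the LDP requires.

\begin{theorem}[The normalised measures]\label{normalised}
In the unconstrained model, $Z_{N,\ell}$ is finite for all large $N$ if and only if $\int t^k\,\dd m<\infty$ for every integer $k\ge0$. Whenever this holds, $\Pi_{N,\ell}$ satisfies the LDP at speed $N$ with a good rate function. It is $J_\ell-\min J_\ell$ if $\alpha>0$, and $H(\,\cdot\,|\,m/m(\R))$ if $\alpha=0$.
\end{theorem}

Our last result concerns the ensemble of \cite{Sp1,GM}, in which a pressure $\pr>0$ replaces the constraint on the stretch.

\begin{theorem}[Fluctuating stretch]\label{pressure}
Consider the measure
\[
\e^{-\tr V(\mathsf L)-\pr\sum r_j}\,\dd\boldsymbol r\,\dd\boldsymbol b=2^N\e^{-\tr V(\mathsf L)}\prod_ja_j^{2\pr-1}\,\dd\boldsymbol a\,\dd\boldsymbol b .
\]
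If $\alpha>2\pr$, the pair formed by the stretch and the spectral measure satisfies the un-normalised LDP with the good rate function $\pr\ell+J_\ell(\mu)$. The spectral measure alone satisfies it with the good rate function
\[
\mu\longmapsto\inf_{\ell\in\R}\big\{\pr\ell+I_\ell(\mu)\big\}.
\]
If $\alpha<2\pr$, then $N^{-1}$ times the logarithm of the total mass tends to $+\infty$.
\end{theorem}

Two borderline questions are not treated: the case $\alpha=2\pr$ of Theorem~\ref{pressure}, and the normalised constrained model when it is not confining.

\subsection{Heuristics}

As in \cite{GGKL}, Theorem~\ref{main} follows from bounds on balls and exponential tightness. We state them with the uniformity in $\ell$ needed for Theorem~\ref{pressure}. All three hold in both models.

\begin{prop}[Lower bound on balls]\label{LB}
For every $\mu\in\Mone$ and every open set $O\ni\mu$,
\[
\liminf_{N\to\infty}\frac1N\ln\inf_{\ell'\ge\ell}\Lambda_{N,\ell'}[O]\ge-\Rate_\ell(\mu).
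\]
\end{prop}

\begin{prop}[Upper bound on balls]\label{UB}
In a confining model, for every $\mu\in\Mone$,
\[
\lim_{\delta\searrow0}\limsup_{N\to\infty}\frac1N\ln\sup_{|\ell'-\ell|\le\delta}\Lambda_{N,\ell'}[B(\mu,\delta)]\le-\Rate_\ell(\mu).
\]
\end{prop}

\begin{prop}[Exponential tightness]\label{ET}
In a confining model, for every $\ell_0>0$ there are $C,c>0$ such that, for $N$ large, $|\ell|\le\ell_0$ and all $M\ge0$,
\[
\Lambda_{N,\ell}\Big[\Big\{\mu:\int t\,\dd\mu\ge M\Big\}\Big]\le\e^{N(C-cM)}.
\]
\end{prop}

The following picture explains the rate functions; the proofs do not rely on it. For well separated eigenvalues, $w_{N,\ell}$ is close to $\e^N\prod_j\big(\ell+\frac2N\sum_{i\ne j}\ln|x_i-x_j|\big)$, and Sanov's theorem leads to \eqref{I}. Now move a small fraction $\eta$ of the eigenvalues to a large distance $r$. The weak topology does not see this. However, $\ell$ is effectively increased by $2\eta\ln r$ and the mean is shifted by $\pm\eta r$. The cost per particle is about $\alpha\eta\ln r$ for a power tail and $\beta_\pm\eta r$ for an exponential one. This produces $J_\ell$ and $K_{\ell,v}$. The second effect is the familiar condensation of independent variables conditioned on their sum \cite{GSS,SEM}.

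Several ingredients come from \cite{GGKL}: the density \eqref{D}, the observation that its mass sits near the ends of the gaps, the tilting towards good measures, the convexity of $I_\ell$, and the use of Hadamard's inequality on a Cauchy-type determinant. The upper bound there involves both the periodic and the antiperiodic spectrum, and the regularity of $V$ is used to compare them. We instead compute the determinant along vertical half-lines in the complex plane. On these lines the integrand is bounded, and an exact identity gives the column sums. The resulting bound, Proposition~\ref{upper}, involves the periodic spectrum only.

Section~\ref{sec:lb} proves Proposition~\ref{LB}, up to an approximation lemma, and Section~\ref{sec:ub} proves Propositions~\ref{UB} and~\ref{ET}. Section~\ref{sec:rate} supplies the lemma and completes the proof of Theorem~\ref{main}. Section~\ref{sec:further} proves the other two theorems. Constants $C$ may change from line to line, but never depend on $N$ or on the configuration.

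\section{Lower bound on balls}\label{sec:lb}

\subsection{Lower bound on the density}

\begin{prop}\label{lower}
The following holds for $N$ larger than an absolute constant. Let $\ell\in\R$ and $0<d\le1$, and suppose that $\la_{j+1}-\la_j\ge d$ for all $j<N$. Suppose also that the numbers
\[
\xi_j=\frac{N\ell}2+\sum_{i\ne j}\ln|\la_i-\la_j|-\ln\frac{8N^4}d,\qquad 1\le j\le N,
\]
are positive. Then $\bl\in\mathcal A_N(\ell)$ and
\[
w_{N,\ell}(\bl)\ge\frac{\e^N}{N^2}\prod_{j=2}^N\frac{2\xi_j}N .
\]
\end{prop}

\begin{proof}
Put $\gamma=dN^{-3}$ and $\gamma_j=8N\eps/|P'(\la_j)|$, so that $\xi_j=\ln(\gamma/\gamma_j)$. For $|x-\la_j|\le\gamma$ we have
\[
P(x)=(x-\la_j)P'(\la_j)\big(1+O(N^{-2})\big).
\]
Hence $|P(x)|\ge4N\eps$ when $\gamma_j\le|x-\la_j|\le\gamma$, and there $P/Q\ge(1+1/N)^{-1}$. It follows that $Q$ changes sign on each of the $N$ disjoint intervals $[\la_j-\gamma,\la_j+\gamma]$, so $\bl\in\mathcal A_N(\ell)$. It also follows that $[\la_j-\gamma,\la_j-\gamma_j]\subset G_{j-1}$ for $j\ge2$.

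Restrict each $y_{j-1}$ in \eqref{D} to this interval. Then $\Delta(\by)=\Delta(\la_2,\dots,\la_N)(1+O(N^{-1}))$. Since $\prod_{j\ge2}|P'(\la_j)|=\Delta(\bl)\Delta(\la_2,\dots,\la_N)$, we obtain
\[
\frac{\Delta(\bl)\Delta(\by)}{\prod_k\sqrt{P(y_k)Q(y_k)}}\ge\frac{\e^{-1/2}\big(1+O(N^{-1})\big)}{\prod_{j\ge2}(\la_j-y_{j-1})}.
\]
Integration gives $D_\ell(\bl)\ge\frac12\prod_{j\ge2}\xi_j$, and Stirling's formula finishes the proof.
\end{proof}

\subsection{Balls centred at good measures}

\begin{defin}
A pair $(\ell,\nu)\in\R\times\Mone$ is \emph{good} if $\nu$ is compactly supported, $\dd\nu/\dd m$ exists and is bounded, and $\inf_\R(\ell+2U_\nu)>0$.
\end{defin}

Since $f$ is bounded, such a $\nu$ has a bounded Lebesgue density. So $U_\nu$ is continuous and $I_\ell(\nu)$ is finite.

\begin{lemma}\label{goodLB}
Let $(\ell,\nu)$ be good, with $\mean\nu=v$ in the constrained model. For every open set $O\ni\nu$,
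\[
\liminf_{N\to\infty}\frac1N\ln\inf_{\ell'\ge\ell}\Lambda_{N,\ell'}[O]\ge-I_\ell(\nu).
\]
\end{lemma}

\begin{proof}
Write $\dd\nu=g\,\dd m=\rho\,\dd x$, $q=\ell+2U_\nu$ and $\kappa=\inf q$. Let $\dd\nu_N=\prod_ig(x_i)\,\dd\mathsf m_N$. In the unconstrained model $\nu_N=\nu^{\otimes N}$. In the constrained model its mass is $\rho^{*N}(Nv)$, which is of order $N^{-1/2}$ by the local limit theorem for bounded densities \cite[Section XV.5]{Fe}. In both models, the marginal of $\nu_N$ on any $N-1$ coordinates is at most $C\nu^{\otimes(N-1)}$.

Take $0<\eta<\kappa/4$ with $B(\nu,\eta)\subset O$. Call $\bx\in(\operatorname{supp}\nu)^N$ typical if
\begin{enumerate}
\item[(a)] $|x_i-x_j|\ge N^{-5}$ for all $i\ne j$;
\item[(b)] $\frac1N\sum_{i\ne j}\ln|x_i-x_j|\ge U_\nu(x_j)-\eta$ for all $j$;
\item[(c)] $\int\ln(g/q)\,\dd\emp\le\int\ln(g/q)\,\dd\nu+\eta$;
\item[(d)] $\emp\in B(\nu,\eta)$.
\end{enumerate}
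By a union bound, (a) fails on a set of $\nu_N$-mass $O(N^{-3})$. Suppose that (a) holds and another condition fails. Delete one coordinate, different from $x_j$ in case (b). As $\ln|x_i-x_j|\ge-5\ln N$ and $\ln(g/q)$ is bounded above, the remaining coordinates violate the same condition with $\eta/2$ in place of $\eta$, for $N$ large. This is exponentially unlikely under $\nu^{\otimes(N-1)}$. For (d) use Sanov's theorem, and for (c) use Chernoff's bound. For (b) use Chernoff's bound conditionally on $x_j$; it is uniform in $x_j$ because the support is compact and $\sup_x\int|x-y|^{-1/2}\dd\nu(y)<\infty$. The typical set thus has $\nu_N$-mass at least $cN^{-1/2}$ for some $c>0$.

Let $\bx$ be typical, $\ell'\ge\ell$ and $N$ large. Proposition~\ref{lower} applies with $d=N^{-5}$, and the factor attached to $x_j$ is at least $q(x_j)-3\eta\ge(1-3\eta/\kappa)q(x_j)$. As $q$ is bounded on the support of $\nu$, condition (c) gives
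\[
\frac{w_{N,\ell'}(\bx)}{\prod_ig(x_i)}\ge\exp\Big\{N\Big(-I_\ell(\nu)-\eta+\ln(1-3\eta/\kappa)-o(1)\Big)\Big\}.
\]
Integrate against $\nu_N$ over the typical set and let $\eta\searrow0$.
\end{proof}

\subsection{Lower bound for general measures}

The next lemma is proved in Section~\ref{sec:approx}.

\begin{lemma}\label{approx}
Let $\mu\in\Mone$ and let $A>\Rate_\ell(\mu)$ be a real number. Every neighbourhood of $\mu$ contains a measure $\nu$ such that $(\ell,\nu)$ is good, $I_\ell(\nu)<A$ and, in the constrained model, $\mean\nu=v$.
\end{lemma}

Proposition~\ref{LB} follows at once from Lemmas~\ref{goodLB} and~\ref{approx}.

\section{Upper bound on balls and exponential tightness}\label{sec:ub}

\subsection{Upper bound on the density}

For $\delta>0$ put
\[
k_\delta(x,y)=\ln\big(|x-y|+\delta(1+|x|)\big)-t(y).
\]
From $\min(\delta,1)(1+|y|)\le|x-y|+\delta(1+|x|)\le(1+\delta)(1+|x|)(1+|y|)$ we get
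\begin{equation}\label{kbound}
|k_\delta(x,y)|\le t(x)+|\ln\delta|+1 .
\end{equation}

\begin{prop}\label{upper}
Let $N\ge8$, $\ell\in\R$ and $\bl\in\mathcal A_N(\ell)$. Suppose that at least half of the $\la_i$ lie in $[-R,R]$, and let $\delta\ge63(1+R)/\sqrt N$. Define
\[
\psi(x)=\ell+2\tau(\bl)+2\int k_\delta(x,y)\,\dd\emp_{\bl}(y)+\frac2{\sqrt N}\big(t(x)+|\ln\delta|+1\big).
\]
Then $\psi(\la_j)>0$ for all $j$, and
\[
w_{N,\ell}(\bl)\le\e^N\max_{1\le j\le N}\prod_{i\ne j}\psi(\la_i).
\]
\end{prop}

\begin{proof}
\emph{Step 1: a determinant.} By Lemma~\ref{roots}(i), $P/Q$ does not take values in $(-\infty,0]$ on the upper half-plane. The principal square root $\phi=\sqrt{P/Q}$ is therefore holomorphic there, with $\re\phi>0$. Its boundary values are positive where $PQ>0$ and purely imaginary where $PQ<0$. Let $F_i$ be the primitive of $\phi(z)/(z-\la_i)$ with $F_i(z)=\log z+o(1)$ at infinity. The singularities of $F_i'$ on $\R$ are at worst inverse square roots, so $F_i$ is continuous up to $\R$. Put
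\[
\Omega_{ij}=-\re F_i(\la_j),\qquad\text{so that}\qquad\Omega_{ik}-\Omega_{i,k+1}=\int_{G_k}\frac{\phi(y)}{y-\la_i}\,\dd y .
\]

Consider the $N\times N$ matrix with columns $\big((y_k-\la_i)^{-1}\big)_i$ for $k<N$, and with last column $\one=(1,\dots,1)^{\mathsf t}$. By Cauchy's formula, its determinant is $\pm\Delta(\bl)\Delta(\by)/\prod_k|P(y_k)|$, with a constant sign on $\prod_k(\la_k,\la_{k+1})$. Multiply by $\prod_k\phi(y_k)$ and integrate over the gaps. Writing $\Omega_j$ for the $j$-th column of $\Omega$, we find
\[
D_\ell(\bl)=\big|\det[\Omega_1-\Omega_2,\dots,\Omega_{N-1}-\Omega_N,\one]\big| .
\]
This is unchanged if $\Omega_{ij}$ is replaced by $\widetilde\Omega_{ij}=\Omega_{ij}+t(\la_i)$. Expanding by multilinearity leaves $N$ terms, each omitting one column $\widetilde\Omega_j$. Hadamard's inequality then gives
\begin{equation}\label{had}
D_\ell(\bl)\le\sqrt N\sum_{j=1}^N\prod_{i\ne j}\|\widetilde\Omega_i\|_2 .
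\end{equation}

\emph{Step 2: the column sums.} Let $\Psi=(P+2\eps+\phi Q)/2$. From $(\phi Q)^2=PQ$ one gets $\Psi'=\Psi\,\phi P'/P=\Psi\sum_iF_i'$. Since $\Psi(z)\sim z^N$ at infinity, $\Psi=\exp\sum_iF_i$. (Up to a constant, $\log\Psi$ is the usual Floquet exponent.) As $\Psi(\la_j)=\eps$,
\begin{equation}\label{colsum}
\sum_{i=1}^N\Omega_{ij}=\frac{N\ell}2\qquad\text{for every }j .
\end{equation}

\emph{Step 3: a one-sided bound on the entries.} Fix $j$, and let $\la_k^-$ be the roots of $Q$. Since $Q(\la_j)=4\eps$ and $|\phi+1|\ge1$, on the half-line $z=\la_j+\ii y$, $y>0$, we have
\[
|\phi-1|\le|\phi^2-1|=\frac{4\eps}{|Q(z)|}=\prod_{k=1}^N\Big(1+\frac{y^2}{(\la_j-\la^-_k)^2}\Big)^{-1/2}=:u(y)\le1 .
\]
By Lemma~\ref{roots}(ii), at least $N/2-2\ge N/4$ of the $\la_k^-$ lie in $[-R,R]$. With $\varrho=R+|\la_j|$, Bernoulli's inequality gives $u(y)\le(1+Ny^2/(8\varrho^2))^{-1}$. Hence
\[
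\int_0^\infty u(y)\,\dd y\le\frac{\pi\sqrt2\,\varrho}{\sqrt N}\le h:=\frac{\delta(1+|\la_j|)}{14}.
\]
Let $a=\la_j-\la_i$. Integrating $F_i'$ along the half-line, we obtain
\[
\Omega_{ij}=-\ln|a+\ii h|+\int_0^h\frac{y\re\phi-a\im\phi}{a^2+y^2}\,\dd y+\re\int_h^\infty\frac{\ii(\phi-1)}{a+\ii y}\,\dd y .
\]
Put $\sigma=h/|a+\ii h|\in(0,1]$. As $\re\phi\ge0$ and $|\im\phi|\le1$, the first integral is at least $-\arcsin\sigma\ge-\pi\sigma/2$. The second has modulus at most $\sigma$. By concavity, $(1+\pi/2)\sigma\le\ln(1+13\sigma)$ on $[0,1]$. Therefore
\[
\Omega_{ij}\ge-\ln\big(|a+\ii h|+13h\big)\ge-\ln\big(|\la_i-\la_j|+\delta(1+|\la_j|)\big).
\]

\emph{Step 4: conclusion.} Step 3 says that the numbers $c_i=\widetilde\Omega_{ij}+k_\delta(\la_j,\la_i)$ are non-negative. Their $\ell^2$ norm is thus at most their sum, which is known from \eqref{colsum}. Using \eqref{kbound},
\[
\|\widetilde\Omega_j\|_2\le\sum_ic_i+\sqrt N\big(t(\la_j)+|\ln\delta|+1\big)=\frac N2\,\psi(\la_j).
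\]
In particular $\psi(\la_j)>0$. Insert this bound into \eqref{had} and use $N!\ge\sqrt N(N/\e)^N$.
\end{proof}

We draw two consequences, a crude one and a sharp one.

\begin{cor}\label{crude}
There is an absolute constant $C$ such that $w_{N,\ell}(\bx)\le\big(C(1+|\ell|+\tau)\big)^{N-1}$ for all $N\ge8$, $\ell\in\R$ and $\bx\in\R^N$.
\end{cor}

\begin{proof}
Let $R$ be a median of the $|x_i|$, so that $t(R)\le2\tau$. Proposition~\ref{upper} with $\delta=63(1+R)$, together with \eqref{kbound}, gives factors $\psi(x_i)\le C(1+|\ell|+\tau+t(x_i))$. Conclude by the inequality of arithmetic and geometric means.
\end{proof}

\begin{cor}\label{sharp}
Suppose that, along a sequence $N\to\infty$, we have $\ell_N\to\ell$ and points $\bx\in\R^N$ with $\emp_{\bx}\to\mu$ and $\tau(\bx)\to\tau_*<\infty$. Then $s=\tau_*-\int t\,\dd\mu\ge0$ and
\[
\limsup\frac1N\ln w_{N,\ell_N}(\bx)\le1+\Phi_{\ell+2s}(\mu).
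\]
\end{cor}

\begin{proof}
Lower semicontinuity of $\int t\,\dd\mu$ gives $s\ge0$. Discard the terms with $w_{N,\ell_N}(\bx)=0$, and fix $\delta\in(0,1)$. The medians of the $|x_i|$ stay bounded, so Proposition~\ref{upper} applies with this $\delta$ for $N$ large. Calling its function $\psi_N$, we get
\[
\frac1N\ln w_{N,\ell_N}(\bx)\le1+\int\ln\max\{\psi_N,\delta\}\,\dd\emp_{\bx}+\frac{|\ln\delta|}N .
\]
The kernel $k_\delta$ is bounded and continuous in $y$, and Lipschitz in $x$ uniformly in $y$. So $\psi_N$ converges locally uniformly to
\[
\psi_\infty(x)=\ell+2s+2\int\ln\big(|x-y|+\delta(1+|x|)\big)\,\dd\mu(y).
\]
Moreover $|\ln\max\{\psi_N,\delta\}|\le C_\delta+\ln(1+t)$. This bound is uniformly integrable for the measures $\emp_{\bx}$, because $\tau(\bx)$ is bounded. The integral therefore converges to $\int\ln\max\{\psi_\infty,\delta\}\,\dd\mu$. As $\delta\searrow0$, this decreases to $\Phi_{\ell+2s}(\mu)$ by monotone convergence.
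\end{proof}

\subsection{Proof of exponential tightness}

Call $(p,\theta)$ \emph{admissible} in either of the following cases:
\begin{enumerate}
\item[(A1)] $0<p<\alpha$ and $\theta=0$;
\item[(A2)] the model is constrained, $p>0$ and $-\beta_-<\theta<\beta_+$.
\end{enumerate}
Admissible pairs exist exactly when the model is confining. For such a pair, $\dd m_{p,\theta}=\e^{pt(x)+\theta x}\,\dd m$ is a finite measure. In case (A2) it has an exponential moment of $|x|$; here the boundedness of $f$ takes care of a side on which $\beta_\pm=0$.

\begin{lemma}\label{sanov}
If $(p,\theta)$ is admissible and $F\subset\Mone$ is closed, then
\[
\limsup_{N\to\infty}\frac1N\ln\int\one_F(\emp)\,\e^{Np\tau}\,\dd\mathsf m_N\le-\theta v-\inf_FH(\,\cdot\,|m_{p,\theta}).
\]
\end{lemma}

\begin{proof}
In the unconstrained model this is Sanov's theorem \cite[Theorem 6.2.10]{DZ} for the finite measure $m_{p,0}$. In the constrained model, let $\tilde f$ be the density of $m_{p,\theta}$. The integral equals
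\[
\e^{-N\theta v}\int\one_F(\emp)\prod_{i=1}^N\tilde f(x_i)\,\dd x_1\cdots\dd x_{N-1}.
\]
By symmetry, at the cost of a factor $N$, we may assume that $x_N$ has the smallest modulus. Fix $R,\eta>0$.

If $|x_N|\le R$, then $\tilde f(x_N)\le C_R$. Also, for $N$ large, the empirical measure of $x_1,\dots,x_{N-1}$ lies in the closed $\eta$-neighbourhood of $F$. Sanov's theorem applies, and letting $\eta\searrow0$ gives the stated bound for this part \cite[Lemma 4.1.6]{DZ}.

If $|x_N|>R$, put $\chi(x)=pt(x)+|\theta x|$. Then $\tilde f(x_N)\le\|f\|_\infty\prod_{i<N}\e^{\chi(x_i)/(N-1)}$, so this part is at most
\[
N\e^{-N\theta v}\|f\|_\infty\Big(\int_{|x|>R}\e^{\chi/(N-1)}\,\dd m_{p,\theta}\Big)^{N-1}.
\]
The inequalities in (A1) and (A2) are strict, so $\e^{c\chi}\in L^1(m_{p,\theta})$ for some $c>0$. The exponential rate of this part therefore tends to $-\infty$ as $R\to\infty$.
\end{proof}

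\begin{proof}[Proof of Proposition~\ref{ET}]
Fix an admissible pair. By Corollary~\ref{crude}, $w_{N,\ell}\le C^N\e^{Np\tau/2}$ for $|\ell|\le\ell_0$. On $\{\tau\ge M\}$ this is at most $C^N\e^{-NpM/2}\e^{Np\tau}$. Apply Lemma~\ref{sanov} with $F=\Mone$.
\end{proof}

\subsection{Proof of the upper bound on balls}

\begin{proof}[Proof of Proposition~\ref{UB}]
For $\tau_*\ge0$ let $E_\delta=\{\nu\in B(\mu,\delta):|\int t\,\dd\nu-\tau_*|<\delta\}$. By Proposition~\ref{ET} and the compactness of $[0,M]$, it suffices to show that, for every $\tau_*$,
\begin{equation}\label{local}
\lim_{\delta\searrow0}\limsup_{N\to\infty}\frac1N\ln\sup_{|\ell'-\ell|\le\delta}\Lambda_{N,\ell'}[E_\delta]\le-\Rate_\ell(\mu).
\end{equation}
If $\int t\,\dd\mu>\tau_*$, then $E_\delta$ is empty for small $\delta$. Otherwise put $s=\tau_*-\int t\,\dd\mu\ge0$. Corollary~\ref{sharp} and a diagonal argument give
\[
\lim_{\delta\searrow0}\limsup_{N\to\infty}\frac1N\ln\sup\big\{w_{N,\ell'}(\bx):\emp_{\bx}\in E_\delta,\ |\ell'-\ell|\le\delta\big\}\le1+\Phi_{\ell+2s}(\mu).
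\]
Let $(p,\theta)$ be admissible. On $\{\emp\in E_\delta\}$ we have $1\le\e^{Np(\tau-\tau_*+\delta)}$. Apply Lemma~\ref{sanov} to the closure of $B(\mu,\delta)$, and use the lower semicontinuity of relative entropy. This bounds the left-hand side of \eqref{local} by
\[
1+\Phi_{\ell+2s}(\mu)-p\tau_*-\theta v-H(\mu|m_{p,\theta}).
\]

In case (A1) this equals $-I_{\ell+2s}(\mu)-ps$. Letting $p\nearrow\alpha$ gives a bound of at most $-J_\ell(\mu)$. This settles every case in which $\Rate_\ell=J_\ell$.

In case (A2), $H(\mu|m_{p,\theta})=+\infty$ unless $\mu$ has a first moment, by the entropy inequality. If it has one, the bound equals $-I_{\ell+2s}(\mu)-ps-\theta(v-\mean\mu)$. For $s>0$ let $p\to\infty$. For $s=0$, optimising over $\theta\in(-\beta_-,\beta_+)$ gives $-K_{\ell,v}(\mu)$.
\end{proof}

\section{Study of the rate function}\label{sec:rate}

\subsection{Approximation by good pairs}\label{sec:approx}

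We shall use three elementary facts.
\begin{enumerate}
\item[(F1)] If $\nu$ has Lebesgue density at most $c$, then $U_\nu\ge-\ln(2\e c)$. The extreme case is the uniform law on an interval centred at the point of evaluation.
\item[(F2)] If $\nu$ has compact support and bounded density, then $\inf_\R U_\nu$ equals the $\nu$-essential infimum of $U_\nu$. Indeed, $U_\nu$ is continuous, concave on each interval complementary to the support, and tends to $+\infty$ at infinity.
\item[(F3)] Good pairs form a convex set, on which $I_\ell(\nu)$ is jointly convex in $(\ell,\nu)$ and non-increasing in $\ell$. Indeed, $I_\ell(\nu)+1=\int g\ln(g/q)\,\dd m$, where $g=\dd\nu/\dd m$ and $q=\ell+2U_\nu$ are affine in $(\ell,\nu)$, and $(g,q)\mapsto g\ln(g/q)$ is convex.
\end{enumerate}

Let $S(\ell,\mu)$ be the infimum of $\liminf I_{\ell_n}(\nu_n)$ over all sequences of good pairs $(\ell_n,\nu_n)\to(\ell,\mu)$. Define $S_v(\ell,\mu)$ in the same way, requiring also that $\mean{\nu_n}\to v$. By a diagonal argument, both functions are lower semicontinuous in $(\ell,\mu)$.

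\begin{lemma}[Truncation]\label{trunc}
If $I_\ell(\mu)<\infty$, there are good pairs $(\ell_n,\nu_n)\to(\ell,\mu)$ with $\limsup I_{\ell_n}(\nu_n)\le I_\ell(\mu)$. If $\mu$ has a first moment, then also $\mean{\nu_n}\to\mean\mu$.
\end{lemma}

\begin{proof}
Let $g=\dd\mu/\dd m$ and $q=\ell+2U_\mu$. Since $I_\ell(\mu)<\infty$, we have $q>0$ $\mu$-almost everywhere, and $t$, $\ln g$ and $\ln q$ belong to $L^1(\mu)$. Put $A_n=\{|x|\le n,\ g\le k_n\}$, where $k_n\nearrow\infty$ so fast that $t(n)\mu(g>k_n)\to0$. Then
\[
e_n:=t(n)\mu(A_n^c)+\int_{A_n^c}t\,\dd\mu\longrightarrow0,\qquad c_n:=\mu(A_n)\longrightarrow1 .
\]
Let $\nu_n=\mu(\,\cdot\,|A_n)$ and $\ell_n=(\ell+2e_n+1/n)/c_n$. From $\ln|x-y|\le t(x)+t(y)$ we get $c_nU_{\nu_n}\ge U_\mu-e_n$ on $A_n$. Hence $c_n(\ell_n+2U_{\nu_n})\ge q+1/n$ there. By (F2) the pair $(\ell_n,\nu_n)$ is good, and
\[
I_{\ell_n}(\nu_n)+1\le\frac1{c_n}\int_{A_n}\ln\frac gq\,\dd\mu\longrightarrow I_\ell(\mu)+1 .
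\]
The means converge by dominated convergence.
\end{proof}

\begin{lemma}[Distant mass]\label{far}
Let $(\ell+2s,\nu)$ be good, with $s\ge0$. Let $T_n\subset\{|x|\ge r_n\}$ be bounded Borel sets of positive measure, with $r_n\to\infty$. Suppose that $0<\eta_n\to0$ and
\[
\eta_n\ln r_n\to s,\qquad\limsup\eta_n\ln\frac1{m(T_n)}\le c<\infty .
\]
Put $\nu_n=(1-\eta_n)\nu+\eta_n\,m(\,\cdot\,|T_n)$. Then $(\ell,\nu_n)$ is good for $n$ large, and
\[
\limsup I_\ell(\nu_n)\le I_{\ell+2s}(\nu)+c .
\]
\end{lemma}

\begin{proof}
Let $\nu$ be supported in $[-R,R]$. Uniformly on that interval,
\[
\ell+2U_{\nu_n}\ge\ell+2(1-\eta_n)U_\nu+2\eta_n\ln(r_n-R)=\ell+2s+2U_\nu+o(1).
\]
On $T_n$, (F1) gives
\[
U_{\nu_n}\ge(1-\eta_n)\ln(r_n-R)-\eta_n\ln\frac{2\e\|f\|_\infty}{m(T_n)}\longrightarrow+\infty .
\]
So $(\ell,\nu_n)$ is eventually good by (F2), and $\liminf\Phi_\ell(\nu_n)\ge\Phi_{\ell+2s}(\nu)$. Finally, by convexity, $H(\nu_n|m)\le(1-\eta_n)H(\nu|m)+\eta_n\ln(1/m(T_n))$.
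\end{proof}

Suitable sets are provided by the definition of the exponents. If $p>\alpha$, the series $\sum_k2^{kp}m(2^k\le|x|\le2^{k+1})$ diverges. If $\theta>\beta_+$, so does $\sum_k\e^{\theta k}m([k,k+1])$. Hence
\begin{equation}\label{shells}
\liminf_{r\to\infty}\frac{-\ln m(r\le|x|\le2r)}{\ln r}\le\alpha,\qquad
\liminf_{r\to\infty}\frac{-\ln m([r,r+1])}r\le\beta_+,
\end{equation}
and similarly for $\beta_-$.

\begin{proof}[Proof of Lemma~\ref{approx}]
\emph{Step 1: $S(\ell,\mu)\le J_\ell(\mu)$.} Lemma~\ref{trunc} gives $S(\ell,\mu)\le I_\ell(\mu)$, which suffices if $\alpha=\infty$. Let $\alpha<\infty$ and $s>0$, and let $(\ell+2s,\nu)$ be good. Apply Lemma~\ref{far} with $T_n=\{r_n\le|x|\le2r_n\}$, chosen by \eqref{shells}, and $\eta_n=s/\ln r_n$. This gives $S(\ell,\nu)\le I_{\ell+2s}(\nu)+\alpha s$. By Lemma~\ref{trunc} and the lower semicontinuity of $S$, the same bound holds for every $\mu$.

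\emph{Step 2: $S_v(\ell,\mu)\le\Rate_\ell(\mu)$ in the constrained model.} Let $(\ell,\nu)$ be good, with $\mean\nu<v$ and $\beta_+<\infty$. Apply Lemma~\ref{far} with $s=0$, $T_n=[r_n,r_n+1]$ chosen by \eqref{shells}, and $\eta_n=(v-\mean\nu)/r_n$. Then $\mean{\nu_n}\to v$, so
\begin{equation}\label{Sv}
S_v(\ell,\nu)\le K_{\ell,v}(\nu).
\end{equation}
The case $\mean\nu>v$, $\beta_-<\infty$ is symmetric. In the remaining cases \eqref{Sv} is trivial. Thus it holds for all good pairs.

Now let $K_{\ell,v}(\mu)<\infty$. If $\mean\mu=v$, Lemma~\ref{trunc} gives \eqref{Sv} for $\mu$ directly. If $\mean\mu\ne v$, the means of the truncations eventually lie on the same side of $v$ as $\mean\mu$, and \eqref{Sv} passes to the limit by lower semicontinuity. This settles the case $\beta_++\beta_->0$. If $\beta_\pm=0$, then \eqref{Sv} reads $S_v(\ell,\nu)\le I_\ell(\nu)$ for all good pairs. Lower semicontinuity and Step 1 give $S_v(\ell,\mu)\le S(\ell,\mu)\le J_\ell(\mu)$.

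\emph{Step 3: correcting the stretch and the mean.} There are good pairs $(\ell-1,\sigma_\pm)$ with $\pm(\mean{\sigma_\pm}-v)>1$. To construct them, take a long interval on the appropriate side of $v\pm1$. Choose a subset of at least half its length on which $V$ is bounded, take the uniform law on that subset, and apply (F1).

By Steps 1 and 2, there are good pairs $(\ell_n,\nu_n)\to(\ell,\mu)$ with $\limsup I_{\ell_n}(\nu_n)<A$, and with $\mean{\nu_n}\to v$ in the constrained model. In that model put $\eta_n=|\ell_n-\ell|+|\mean{\nu_n}-v|$. Choose a convex combination $\sigma_n$ of $\sigma_\pm$ such that $\tilde\nu_n=(1-\eta_n)\nu_n+\eta_n\sigma_n$ has mean $v$. This is possible because the required mean of $\sigma_n$ lies in $[v-1,v+1]$. In the unconstrained model take $\eta_n=|\ell_n-\ell|$ and $\sigma_n=\sigma_+$.

In both models $(1-\eta_n)\ell_n+\eta_n(\ell-1)\le\ell$. By (F3), $(\ell,\tilde\nu_n)$ is good and $I_\ell(\tilde\nu_n)\le(1-\eta_n)I_{\ell_n}(\nu_n)+C\eta_n$. Since $\eta_n\to0$, the measure $\tilde\nu_n$ has the required properties for $n$ large.
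\end{proof}

\subsection{Proof of Theorem~\ref{main}}

(i) Suppose that $\mu_n\to\mu$. Every ball around $\mu$ eventually contains $\mu_n$, so Propositions~\ref{LB} and~\ref{UB} give $\Rate_\ell(\mu)\le\liminf\Rate_\ell(\mu_n)$. Thus $\Rate_\ell$ is lower semicontinuous. It is bounded from below by Proposition~\ref{LB} and by Proposition~\ref{ET} with $M=0$. It is finite at the convex combination of $\sigma_\pm$ with mean $v$.

Proposition~\ref{LB} is the lower bound for open sets. Proposition~\ref{UB} gives the upper bound for compact sets by a finite covering. The sets $\{\int t\,\dd\mu\le M\}$ are compact, so Proposition~\ref{ET} is exponential tightness. The upper bound for closed sets and the compactness of the level sets follow from \cite[Lemma 1.2.18]{DZ}.

(ii) Here $\alpha=0$ and $\Rate_\ell=J_\ell$. If $\mu$ has compact support and $\dd\mu/\dd m$ is bounded, then $I_{\ell+2s}(\mu)\to-\infty$ as $s\to\infty$, so $J_\ell(\mu)=-\infty$. Such measures are dense because $f>0$ everywhere. Apply Proposition~\ref{LB}.

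(iii) We have $\Rate_\ell\le I_\ell^*$, and $\Rate_\ell$ is lower semicontinuous. Lemma~\ref{approx} then identifies it as the envelope. The stated conditions clearly imply $\Rate_\ell=I^*_\ell$. Conversely, suppose that $\alpha<\infty$ in the unconstrained model, and let $\mu$ be $m$ conditioned on an interval of length less than $\e^{-\ell/2}$. Then $\ell+2U_\mu<0$ on that interval, so $I_\ell(\mu)=\infty$, while $J_\ell(\mu)<\infty$. If $\beta_\pm<\infty$ in the constrained model, then $\Rate_\ell(\sigma_\mp)<\infty=I_\ell^*(\sigma_\mp)$. \qed

\section{Non-confining potentials and fluctuating stretch}\label{sec:further}

\subsection{Proof of Theorem~\ref{normalised}}

If all the moments of $t$ are finite, so is $Z_{N,\ell}$ for $N\ge8$, by Corollary~\ref{crude}. Conversely, fix $N$ large and keep $x_2,\dots,x_N$ in fixed unit intervals at mutual distance at least $1$. For $|x_1|$ large, Proposition~\ref{lower} gives $w_{N,\ell}\ge c_Nt(x_1)^{N-1}$ with $c_N>0$. So $Z_{N,\ell}<\infty$ forces $\int t^{N-1}\dd m<\infty$. This proves the first assertion.

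The case $\alpha>0$ is covered by Theorem~\ref{main}. Assume that $\alpha=0$ and, adding a constant to $V$, that $m(\R)=1$. Let $\|\cdot\|$ be the norm of $L^{N-1}(m^{\otimes N})$. Fix $\eta\in(0,1/4)$ and put
\[
k=\lceil\eta N\rceil,\qquad X=\frac2N\sum_{i\le k}t(x_i),\qquad W=\|X\|<\infty .
\]
Let $\emp'$ be the empirical measure of $x_{k+1},\dots,x_N$. It is independent of $X$ and, for $N$ large, within distance $3\eta$ of $\emp$. We shall compare $\Lambda_{N,\ell}$ with $\e^NW^{N-1}$ times the law of $\emp'$.

\emph{Step 1: $W\to\infty$ as $N\to\infty$.} Given $M>0$, use \eqref{shells} to find $r>1$ such that $T=\{r\le|x|\le2r\}$ satisfies $M<\eta\ln r$ and $M\ln(1/m(T))<\ln r$. For $N$ large, the first $\lceil MN/\ln r\rceil\le k$ coordinates all lie in $T$ with probability at least $\e^{-N}$. On this event $X\ge2M$. Hence $\liminf W\ge2M/\e$.

\emph{Step 2: lower bound.} Let $H(\mu|m)<\infty$. Choose $R$ large and $\delta$ small, so that every measure in $B(\mu,\delta)$ gives mass at least $1/2$ to $[-R,R]$. Suppose that $\eta<\delta/6$. On the event $E=\{\emp'\in B(\mu,\delta/2)\}$ we have $\emp\in B(\mu,\delta)$. So the set $\mathcal I=\{i:|x_i|\le R\}$ has at least $N/2$ elements. Since $\ln(1+|x-y|)\ge|t(x)-t(y)|$, for every $j$,
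\[
\sum_i\ln(1+|x_i-x_j|)\ge\sum_{i\notin\mathcal I}\big(t(x_i)-t(x_j)\big)+\sum_{i\in\mathcal I}\big(t(x_j)-t(x_i)\big)\ge N\tau-2Nt(R).
\]
Put $\ln_-u=\max\{0,-\ln u\}$ and $Y=N^{-1}\max_j\sum_{i\ne j}\ln_-|x_i-x_j|$. We have $\ln u\ge\ln(1+u)-\ln2-\ln_-u$, and $2\tau\ge X$. Proposition~\ref{lower} with $d=\e^{-NY}$ therefore gives
\[
w_{N,\ell}\ge\e^NN^{-2}\,(X-C-4Y)_+^{N-1}\qquad\text{on }E .
\]
Conditioning on $x_j$ shows that $\int\e^{NY/2}\dd m^{\otimes N}\le N(1+4\|f\|_\infty)^{N-1}$. Together with $(NY/2)^{N-1}\le(N-1)!\,\e^{NY/2}$, this yields $\|Y\|\le C$. By Minkowski's inequality, independence, Sanov's theorem and Step 1,
\[
\|\one_E(X-C-4Y)_+\|\ge W\,m^{\otimes N}(E)^{1/(N-1)}-C\ge W\big(\e^{-H(\mu|m)}-o(1)\big).
\]
Thus
\begin{equation}\label{zlow}
\liminf_{N\to\infty}\frac1N\ln\frac{\Lambda_{N,\ell}[B(\mu,\delta)]}{\e^NW^{N-1}}\ge-H(\mu|m).
\end{equation}

\emph{Step 3: upper bound.} Let $F$ be closed, with closed $3\eta$-neighbourhood $F^{3\eta}$, and let $R>0$.

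Consider first the configurations with at most $k$ points outside $[-R,R]$. At the cost of a factor $\binom Nk$, we may assume that $|x_i|\le R$ for $i>k$. Then $2\tau\le X+2t(R)$. For $N$ large, Proposition~\ref{upper} applies with $\delta=1$. With $X'=X+C_R$ and a suitable $C_R>0$, it gives $\psi(x_i)\le X'$ for $i>k$ and $\psi(x_i)\le X'+3t(x_i)$ for $i\le k$. The inequality of arithmetic and geometric means gives $\prod_{i\le k}(1+3t(x_i)/X')\le(1+2/\eta)^k$. Hence
\[
w_{N,\ell}\le\e^N(1+2/\eta)^k(X')^{N-1},\qquad\|X'\|\le W+C_R=W(1+o(1)).
\]
These configurations contribute at most
\[
\e^NW^{N-1}\,\e^{N\omega(\eta)+o(N)}\,m^{\otimes(N-k)}\big(\emp'\in F^{3\eta}\big),
\]
where $\omega(\eta)$ does not depend on $R$ and tends to $0$ with $\eta$.

In the other configurations, more than $k$ points lie outside $[-R,R]$. Put $k'=\lfloor k/2\rfloor$. At the cost of a factor $3^N$, we may assume that $x_1,\dots,x_{k'}$ have the largest moduli and that $|x_i|>R$ for $k'<i\le k$. Then $\tau\le\frac1{k'}\sum_{i\le k'}t(x_i)$, and the norm of the right-hand side is at most $2W/\eta$ for $N$ large. By Corollary~\ref{crude}, the contribution is at most $C_\eta^NW^{N-1}m(|x|>R)^{\eta N/2}$. Letting $R\to\infty$ and using Sanov's theorem, we obtain
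\begin{equation}\label{zup}
\limsup_{N\to\infty}\frac1N\ln\frac{\Lambda_{N,\ell}[F]}{\e^NW^{N-1}}\le\omega(\eta)-(1-\eta)\inf_{F^{3\eta}}H(\,\cdot\,|m).
\end{equation}

\emph{Step 4: conclusion.} For $\eta$ small, \eqref{zlow} with $\mu=m$ and \eqref{zup} with $F=\Mone$ show that
\[
\e^{-o(N)}\le\frac{Z_{N,\ell}}{\e^NW^{N-1}}\le\e^{N\omega(\eta)+o(N)}.
\]
Dividing by $Z_{N,\ell}$ eliminates $W$ from \eqref{zlow} and \eqref{zup}. Letting $\eta\searrow0$ gives the LDP with rate function $H(\,\cdot\,|m)$. \qed

\subsection{Proof of Theorem~\ref{pressure}}

By \eqref{push}, the joint un-normalised law of the stretch and the spectral measure is
\[
N\e^{-N\pr\ell}\,\Lambda_{N,\ell}[\dd\mu]\,\dd\ell ,
\]
with $\Lambda_{N,\ell}$ unconstrained. Integrating Proposition~\ref{LB} over $\ell'\in[\ell,\ell+\delta]$ gives the lower bound on balls with the function $\pr\ell+J_\ell(\mu)$, for any $\alpha$. When $\alpha>0$, Proposition~\ref{UB} gives the matching upper bound.

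Let $\alpha>2\pr$, and choose $\pr'>\pr$ and $p',p$ with $2\pr'<p'<p<\alpha$. By Lemma~\ref{roots}(iii), for $N$ large we have $-\pr'\ell\le C+p'\tau$ wherever $w_{N,\ell}\ne0$. Treating the two signs of $\ell$ separately, we deduce that $-\pr\ell\le C+p'\tau-c|\ell|$ there, with $c>0$. Corollary~\ref{crude} then yields, for some $c'>0$,
\[
\e^{-N\pr\ell}w_{N,\ell}\le\exp\big\{N\big(C+p\tau-c'(|\ell|+\tau)\big)\big\}.
\]
As $\int\e^{Np\tau}\dd m^{\otimes N}\le C^N$, the set $\{|\ell|+\tau\ge M\}$ has mass at most $\e^{N(C-c'M/2)}$. This is exponential tightness, and the joint LDP follows as in the proof of Theorem~\ref{main}(i). By the contraction principle \cite[Theorem 4.2.1]{DZ}, the spectral measure has the rate function
\[
\inf_{\ell\in\R,\ s\ge0}\big\{\pr(\ell+2s)+I_{\ell+2s}(\mu)+(\alpha-2\pr)s\big\}=\inf_{\ell\in\R}\big\{\pr\ell+I_\ell(\mu)\big\}.
\]

If $\alpha<2\pr$, take any good pair $(\ell,\nu)$. Then
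\[
\pr(\ell-2s)+J_{\ell-2s}(\nu)\le\pr\ell+I_\ell(\nu)-(2\pr-\alpha)s\longrightarrow-\infty\qquad(s\to\infty),
\]
and the lower bound on balls proves the last assertion. \qed

\appendix
\section{Conditions on the roots}

\begin{lemma}\label{roots}
Let $N\ge3$ and $\bl\in\mathcal A_N(\ell)$.
\begin{enumerate}
\item[(i)] For $0\le c\le4\eps$, all the roots of $P+c$ are real. Consequently $P(z)/Q(z)\notin(-\infty,0]$ for $z\notin\R$.
\item[(ii)] An interval containing $n$ roots of $P$ contains at least $n-2$ roots of $Q$.
\item[(iii)] $-\ell\le2\ln2+\frac{2N}{N-2}\,\tau(\bl)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomials $P$ and $Q$ have the same $N-1$ critical points, and these separate the roots of each. This gives (ii). Local maxima and minima alternate, with $P>0$ at the maxima and $Q<0$ at the minima. So $P$ takes every value in $[-4\eps,0]$ on each of its $N$ intervals of monotonicity. Since $P/Q\in(-\infty,0]$ is equivalent to $P\in(-4\eps,0]$, this gives (i).

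For (iii), take three consecutive $\la_i$ having the three smallest moduli, and let $R$ be the largest of these moduli. Then $t(R)\le N\tau/(N-2)$. Between these three roots lies a local minimum $\zeta$ of $P$, and $|\zeta|\le R$. Hence
\[
4\eps<|P(\zeta)|\le\prod_{i=1}^N2\max\{|\la_i|,R\}\le2^N\e^{N\tau+2t(R)} .
\]
Taking logarithms proves the claim.
\end{proof}

\end{document}
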